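\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\soc}{soc}
\newcommand{\op}{{\rm op}}
\newcommand{\sHom}{\underline{\rm Hom}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Gorenstein-projective modules over a special biserial algebra]
{The Gorenstein-projective modules over a special biserial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable Gorenstein-projective modules over an arbitrary special biserial algebra. The bands among them are those of a selfinjective corner algebra. Apart from a computable finite set, the strings among them arise by attaching two perfect ends to a string of this corner algebra. The proof rests on a finiteness theorem: the syzygies of the injective modules have only finitely many indecomposable summands.
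\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ denotes a finite-dimensional algebra over an algebraically closed field $k$. Gorenstein-projective modules first appear in \cite{ABr}. Their stable category embeds into the singularity category of $A$, and this embedding is an equivalence if $A$ is Gorenstein \cite{Buc}.

The indecomposable Gorenstein-projective modules are known for Nakayama algebras \cite{Ringel} and for gentle algebras \cite{Kal}. Chen, Shen and Zhou \cite{CSZ} found them for all monomial algebras: they are given by the perfect paths. The resulting stable categories are determined in \cite{LZ,HU}. In all these cases the list is finite, because the second syzygies over a monomial algebra are direct sums of left ideals generated by paths \cite{Zim}.

This finiteness is lost once commutativity relations are allowed. The basic class where this happens is that of special biserial algebras \cite{SW,WW}, which contains the Nakayama, gentle, string and Brauer graph algebras. Here the syzygies of a simple module may grow without bound, Gorenstein-projective modules may come in one-parameter families, and the algebra need not be Gorenstein. The indecomposable non-projective modules are given by strings and bands. So the problem is to decide which strings and bands are Gorenstein-projective. We solve it for every special biserial algebra.

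The paper is organized as follows. Section 2 collects two general facts. In Section 3, we encode projective presentations by zigzags, and single out a set of vertices, the core, whose corner algebra $\Gamma$ is selfinjective. In Section 4, we show that the two ends of a long zigzag move independently under the syzygy operator. This leads to the notion of a perfect end, which is modelled on that of a perfect path; see Definition \ref{defn:perfect}. There are only finitely many perfect ends.

In Section 5, we prove a substitute for the theorem in \cite{Zim}: the syzygies of the \emph{injective} $A$-modules have only finitely many indecomposable summands; see Theorem \ref{thm:inj}. It follows that $M$ is Gorenstein-projective as soon as a fixed finite number of the groups $\Ext^i_A(M,A)$ vanish. Over a general algebra, even the vanishing of all of them is not enough \cite{JS,RZ}.

The classification is Theorem \ref{thm:main}. A band is Gorenstein-projective if and only if its peaks and deeps lie in the core. A sufficiently long string is Gorenstein-projective if and only if it consists of a body in the core and two perfect ends. The finitely many remaining strings are decided by the finite test. In particular, $A$ is CM-finite if and only if $\Gamma$ is representation-finite; see Corollary \ref{cor:CM}. In Section 7, we describe the perfect ends in closed form for a large subclass, and obtain a special biserial algebra which is not virtually Gorenstein. We classify objects only: apart from Corollary \ref{cor:CM}(1), we do not determine the morphisms in the stable category.

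Syzygies of string modules have been computed before; see \cite{LM,All,Sar}. We take from Allen's thesis \cite{All} the word ``pin'' and the idea of unfolding the quiver into cycles. The finiteness question for injective modules is considered there too; as far as we know, it had been settled only in special cases.

\section{Gorenstein-projective modules and a finite test}

In this section, we fix notation and record two known facts.

Modules are finite-dimensional left modules. We write $D=\Hom_k(-,k)$ and $(-)^*=\Hom_A(-,A)$. The syzygy $\Omega M$ and the transpose $\Tr M$ are formed from a minimal projective resolution $P_\bullet$ of $M$. The module $M$ is \emph{Gorenstein-projective} if
\[\Ext^i_A(M,A)=0=\Ext^i_{A^\op}(\Tr M,A)\quad\mbox{for all } i\geq 1.\]
Equivalently, $M$ is a cocycle of an acyclic complex of projective modules whose $A$-dual is acyclic, called a \emph{complete resolution}. The algebra $A$ is \emph{CM-finite} if it has only finitely many indecomposable Gorenstein-projective modules up to isomorphism.

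\begin{lem}\label{lem:indec}
Let $M$ be indecomposable and non-projective with $\Ext^1_A(M,A)=0$. Then $\Omega M$ is indecomposable and non-projective, and $\Tr M\simeq\Omega\Tr\Omega M$.
\end{lem}

\begin{proof}
Every map from $\Omega M$ to a projective module extends to $P_0$. Since $\Omega M$ lies in the radical of $P_0$, it has no nonzero projective summand. The extension property also shows that $\Omega$ induces an isomorphism of the stable endomorphism rings of $M$ and $\Omega M$. The last statement follows from the exactness of $P_0^*\to P_1^*\to P_2^*$.
\end{proof}

A module $X$ has \emph{finite syzygy type} if only finitely many indecomposable modules occur as summands of the $\Omega^iX$ for $i\geq0$. In this case, all of them occur for $i<h$, where $h$ is any number such that $\Omega^hX$ has no new summand. We call such an $h$ a \emph{bound} for $X$. The following argument is in the spirit of \cite{Jans}.

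\begin{lem}\label{lem:test}
Assume that $DA$ has finite syzygy type on both sides, with a common bound $h$. Then $M$ is Gorenstein-projective if and only if $\Ext_A^i(M,A)=0$ for $1\leq i\leq h$.
\end{lem}

\begin{proof}
We have $\Ext^i_A(M,A)\simeq\Ext^1_{A^\op}(\Omega^{i-1}DA,DM)$. So the vanishing for $1\leq i\leq h$ implies the vanishing for all $i\geq1$, and the same is true for right modules. Assume this vanishing for $M$. Then there is an exact sequence
\[P_0^*\longrightarrow P_1^*\longrightarrow\cdots\longrightarrow P_{h+1}^*\longrightarrow Y\longrightarrow0.\]
Dualizing it shows that $\Ext^i_{A^\op}(Y,A)=0$ for $1\leq i\leq h$, and hence for all $i\geq 1$. As $\Tr M$ is an $h$-th syzygy of $Y$, the module $M$ is Gorenstein-projective.
\end{proof}

\section{Special biserial algebras and zigzags}

In this section, we describe the syzygy operator on projective presentations.

Let $A=kQ/I$ with $I$ admissible, and let $n$ be the number of vertices. Paths are composed from right to left. We assume from now on that $A$ is \emph{special biserial}. This means that at most two arrows start and at most two arrows end at each vertex, and that for each arrow $\alpha$ there is at most one arrow $\beta$ with $\beta\alpha\notin I$, and at most one with $\alpha\beta\notin I$.

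We use the following facts from \cite{SW,WW}. Call a vertex $v$ a \emph{pin} if $Ae_v$ is injective and not uniserial. Then $\soc Ae_v$ is spanned by an element $s_v$ which is annihilated by the radical on both sides. There are two paths equal to nonzero multiples of $s_v$; they have different first arrows and different last arrows. If $Z$ is the span of all the $s_v$, then $A/Z$ is a string algebra.

Denote by $\sigma(v)$ the terminating vertex of $s_v$. Then $Ae_v\simeq D(e_{\sigma(v)}A)$, so $\sigma$ is an injective partial map on the set of vertices.

\begin{defn}
The \emph{core} of $A$ is the set of vertices lying on cycles of $\sigma$. We denote by $f$ the sum of the corresponding idempotents, and set $\Gamma=fAf$.
\end{defn}

We have $Af\simeq D(fA)$, so $\Gamma$ is selfinjective or zero; compare the Frobenius parts in \cite{HX}. The injectivity of $\sigma$ gives:
\begin{equation}\label{equ:core}
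\mbox{if $\sigma^n(v)$ is defined, then $v$ and $\sigma^n(v)$ lie in the core.}
\end{equation}

We give each vertex two \emph{ports}, and write $x'$ for the other port at the vertex of $x$. We assign to each arrow a starting port and an ending port at its respective vertices. We do this so that at most one arrow starts and at most one arrow ends at each port, and so that $\beta\alpha\neq0$ only if $\beta$ starts at the port where $\alpha$ ends. The arrows then define an injective partial map on ports. We extend it to a permutation $x\mapsto x+1$, whose cycles are called \emph{sheets}. Let $\alpha_x$ be the arrow starting at $x$, or zero if there is none.

A \emph{line} is a copy of $\mathbb Z$ with a map onto a sheet which commutes with $+1$. Its elements are \emph{positions}. We use the same letter for a position and its port, and apply the words ``pin'' and ``core'' to both according to their vertex. For positions $x<y$, set $p(x,y)=\alpha_{y-1}\cdots\alpha_{x+1}\alpha_x$. Let $\theta(x)$ be the least $y>x$ with $p(x,y)\in Z$; for a Nakayama algebra, this is the function of \cite{Gus}. We have the following properties.
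\begin{enumerate}
\item[(B1)] $\alpha_y\alpha_x=0$ unless $y=x+1$ as ports.
\item[(B2)] $Ae_v$ has a basis consisting of $e_v$, of the $p(x,y)$ with $x$ a port of $v$ and $x<y<\theta(x)$, and of $s_v$ if $v$ is a pin. The radical annihilates $s_v$ on both sides.
\item[(B3)] If $x$ is a port of a pin $v$, then $p(x,\theta x)$ is a nonzero multiple of $s_v$, and $\theta(x')=\theta(x)'$ as ports. Otherwise, $p(x,\theta x)=0$.
\end{enumerate}
They imply that $p(x,\theta(x+1))=0$. Therefore
\begin{equation}\label{equ:mono}
\theta(x)\leq\theta(x+1),\quad\mbox{with strict inequality if $x$ is a pin.}
\end{equation}
Since $\theta$ commutes with the translation by the length of the sheet, it restricts to an order-preserving bijection on the core positions of each line. On a line with core positions, $\lceil y\rceil$ denotes the least core position $\geq y$.

The algebra $\Gamma$ also satisfies (B1)--(B3). Its ports are the core ports, the successor of $x$ is $\lceil x+1\rceil$, the element $\alpha_x$ is replaced by $a_x=p(x,\lceil x+1\rceil)$, and every vertex counts as a pin. For $A^\op$, we use the same ports with the lines reversed. Its pins are the vertices $\sigma(v)$, and it has the same core as $A$.

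\begin{defn}
An \emph{open zigzag} is a finite linear graph with at least three nodes, which are alternately called \emph{relations} and \emph{generators}. The two extreme nodes are relations, called the \emph{leaves}. Each edge is labelled by a pair $(x,y)$ of positions with $x<y\leq\theta(x)$, of which only the port $x$ and the difference $y-x$ matter. Here $x$ is the port of the edge at its generator, and $y$ is its port at its relation. The edge is \emph{virtual} if $y=\theta(x)$, and \emph{real} otherwise. We require that
\begin{enumerate}
\item only the edges at the leaves may be virtual;
\item at a node with two edges, these edges use the two ports of one vertex.
\end{enumerate}
A \emph{closed zigzag} is defined in the same way with a cyclic graph; all its edges are real.
\end{defn}

Each node lies at a vertex of $Q$. A relation is called real if its edges are real. For an open zigzag $z$, let $P_0$ be the projective module with one generator $g$, at the corresponding vertex, for each generator of $z$. A relation $r$ determines the element $\sum\mu\, p(x,y)g$ of $P_0$, where the sum runs over the edges at $r$ and the $\mu$ are nonzero scalars. Let $M(z)$ be the quotient of $P_0$ by the submodule that these elements generate. Up to isomorphism, it does not depend on the scalars. For a closed zigzag, we tensor with a nonzero finite-dimensional vector space and replace the scalars by invertible matrices, which we suppress from the notation.

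For open $z$, the module $M(z)$ is a string module. Its peaks are the generators, and its inner deeps are the relations with two edges. A leaf with edge $(x,y)$ records that the string stops at $y-1$. For closed $z$, it is a direct sum of band modules. All string and band modules arise in this way, and by \cite{WW,BR} every indecomposable $A$-module is a string module, a band module, or $Ae_v$ for a pin $v$.

Assume that $z$ has a real edge. Then every generator has one, and the virtual relations are redundant. Indeed, multiplying a real relation by $p(y,\theta x)$ gives a nonzero multiple of $s_vg$ if $g$ lies at a pin $v$. So the real relations yield a presentation $d_z\colon P_1\to P_0$ of $M(z)$. We define the \emph{dual} zigzag $z^*$ over $A^\op$ as follows: delete the virtual edges with their leaves, exchange generators and relations, and attach a virtual edge to each new generator having only one edge. Then $d_{z^*}=(d_z)^*$.

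We now define a disjoint union $L(z)$ of zigzags. Its generators are the real relations of $z$. Its edges and relations are given by four rules.
\begin{enumerate}
\item[(L1)] A real edge $(x,y)$ whose generator is not a pin gives an edge $(y,\theta x)$ to a new leaf.
\item[(L2)] If a generator is a pin with two real edges, then each of these edges $(x,y)$ gives an edge $(y,\theta x)$, and the two new edges share one new relation.
\item[(L3)] If a generator is a pin with exactly one real edge $(x,y)$, then this edge gives an edge $(y,\theta(x)+1)$ to a new leaf.
\item[(L4)] A real leaf with port $y$ gives an edge $(y',y'+1)$ to a new leaf.
\end{enumerate}
These are legitimate edges by (\ref{equ:mono}), and those in (L2) are real. If $z$ has no real edge, it has a single generator, say at $v$. If $v$ is not a pin, then $M(z)$ is projective and $L(z)$ is empty. If $v$ is a pin with ports $x$ and $x'$, then $M(z)=Ae_v/\soc Ae_v$, and $L(z)$ is defined to be the zigzag of the simple module at $\sigma(v)$. Its edges are $(\theta x,\theta(x)+1)$ and $(\theta x',\theta(x')+1)$.

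\begin{lem}\label{lem:syz}
We have $\Omega M(z)\simeq M(L(z))$, the direct sum over the components of $L(z)$. If $z$ has a real edge, then $d_z$ is a minimal presentation, and its kernel is generated by the relations of $L(z)$. The same holds over $\Gamma$.
\end{lem}

\begin{proof}
We may assume that $z$ has a real edge. We use the bases in (B2). Let $r$ be a real relation and $y$ a port of its vertex. If $y$ is the port of an edge $(x,y)$ from $g$ to $r$, then by (B1) the map $d_z$ sends $p(y,y_1)r$ to a nonzero multiple of $p(x,y_1)g$ for all $y_1>y$. If $y$ carries no edge, it sends $p(y,y_1)r$ to zero.

Consequently, each basis element $p(x,y_1)g$ with $y_1<\theta(x)$ occurs in the image of at most one basis element of $P_1$. If $g$ lies at a pin $v$, then $s_vg$ occurs precisely in the images of the elements $p(y,\theta x)r$, one for each real edge at $g$. So the kernel is spanned by the basis elements sent to zero, together with one binomial for each pin generator with two real edges. It lies in the radical, and it is generated by the elements in (L1)--(L4). Here we note that multiplying a binomial by $\alpha_{\theta x}$ gives a nonzero multiple of $p(y,\theta(x)+1)r$. With invertible matrices in place of scalars, the computation is the same. It uses only (B1)--(B3).
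\end{proof}

\section{Ends and perfect pairs}

In this section, we separate a zigzag into a body and two ends, and show that the vanishing of $\Ext_A^1(-,A)$ is a condition on each end.

Remove one edge from an open zigzag. Keep one of the two pieces, together with the port $y_1$ which the removed edge had at this piece. We call the result a \emph{tail}, and the node at $y_1$ its \emph{root}. We record a tail by the type of its root and the sequence $t=(y_1,\dots,y_l)$, where $y_i$ is the port of the $i$-th node facing the removed edge. Here $y_{i+1}$ is viewed as a position on a line through $y_i'$. The last entry is a relation.

We define the tail $Lt$. Set $\bar y_i=y_i$ for a relation and $\bar y_i=\theta(y_i)$ for a generator, and give $\bar y_i$ the type opposite to that of $y_i$.
\begin{enumerate}
\item[(T1)] If some generator is not a pin, and $y_i$ is the first such, then $Lt=(\bar y_1,\dots,\bar y_i)$.
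\item[(T2)] Otherwise, if $l\geq 2$ and the last edge of $t$ is virtual, then we set $Lt=(\bar y_1,\dots,\bar y_{l-2},\theta(y_{l-1})+1)$.
\item[(T3)] Otherwise, $Lt=(\bar y_1,\dots,\bar y_l,y_l'+1)$.
\end{enumerate}
This restates (L1)--(L4): if the removed edge is real, then $Lt$ is the tail attached to the corresponding edge of $L(z)$. We call $t$ \emph{tight} if every generator of $t$ which is followed by a real edge is a pin. This holds if and only if $t$ contributes no further component to $L(z)$.

An \emph{end} is a tail, rooted on a sheet with core ports, such that either the root is not in the core, or the tail is a single leaf at a core port. In the latter case we speak of a \emph{core leaf}. We write $z=t*w*u$ if the open zigzag $z$ consists of two ends $t,u$ and a nonempty interval $w$ of core nodes between them. We call $w$ the \emph{body}, and write $|w|$ for its number of nodes.

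To keep track of positions, we use the following forest $\T$. Start with one line for each sheet having core ports. For each $\theta$-orbit of core positions on a line, attach a new line by a $\theta$-equivariant bijection $c\mapsto c'$ from this orbit onto an orbit of the new line, lifting the involution on ports. Repeat this for all orbits not yet used. The vertices of $\T$ are the lines, and its edges are the pairs of matched orbits. Thus $\T$ is a locally finite forest, and its oriented edges are the $\theta$-orbits of core positions. The map
\[\gamma(c)=\lceil c'+1\rceil\]
permutes the core positions and commutes with $\theta$. So it permutes the oriented edges of $\T$. This is Green's walk \cite{Green} around $\T$.

A zigzag $t*w*u$ can be \emph{placed} in $\T$: choose a position for one port of $w$, and follow the edges up to the two roots. The two ports of an edge inside $w$ satisfy $x<y<\theta(x)$, and so lie in different orbits. Hence the nodes of $w$ form the geodesic between the lines of the two roots, and
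\begin{equation}\label{equ:dist}
\mbox{$|w|$ is the distance in $\T$ between the lines of the two roots.}
\end{equation}
Moreover, a placed zigzag is determined by its two placed ends. Indeed, starting from a root, each inequality $x<y\leq\theta(x)$, which is strict at a relation in the body, selects at most one position in the next orbit on the geodesic.

From now on, ends are placed in $\T$. Two ends are \emph{similar} if they differ only by their placement. The \emph{direction} of an end with root $y$ is the oriented edge given by the orbit of $\lceil y\rceil$. For an end $t$, we set
\[\lambda(t)=\begin{cases}\mbox{the leaf }c'+1,&\mbox{if $t$ is the core leaf $c$;}\\ Lt,&\mbox{otherwise.}\end{cases}\]
This is again an end, because $\sigma$ sends pins outside the core to vertices outside the core.

\begin{lem}\label{lem:evolve}
Let $z=t*w*u$ be placed. Assume that $|w|\geq2$, or that both $t$ and $u$ are core leaves. Then $L(z)$ has a component $\lambda(t)*w_1*\lambda(u)$ with $|w_1|\geq|w|-2$. All other components arise inside $t$ or $u$, and there are none if and only if $t$ and $u$ are tight. The same holds over $\Gamma$.
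\end{lem}

\begin{proof}
Let $|w|\geq2$. The relations of $w$ become generators, and the generators of $w$ with two real edges become relations with two edges. All these nodes lie in the core. If the root of $t$ is not in the core, then the edge joining it to $w$ is real, so $t$ becomes $Lt$.

Let $t$ be the core leaf $c$, joined to a generator $g$ by an edge $(x,c)$. If this edge is real, then the leaf becomes a new generator of the body, and (L4) creates the leaf $c'+1$. If it is virtual, then $c=\theta(x)$. In this case (L3) replaces $g$ by the leaf $\theta(x')+1=c'+1$, and the body loses one node.

If $|w|=1$ and both ends are core leaves, the same reasoning applies unless both edges are virtual. That case holds by the definition of $L(z)$.
\end{proof}

\begin{lem}\label{lem:direction}
Let $t$ be an end.
\begin{enumerate}
\item Assume that the root $y$ lies strictly between consecutive core positions $c_-<c_+$. If it is a relation, then $\lambda(t)$ has the generator $y$ as its root. If it is a generator, then the root of $\lambda(t)$ is a relation in $(\theta c_-,\theta c_+]$.
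\item The map $\lambda$ applies $\gamma$ to the direction of a core leaf, and preserves the direction of any other end.
\item For some $1\leq i\leq2n$, the end $\lambda^i(t)$ is a single leaf.
\end{enumerate}
\end{lem}

\begin{proof}
If $y$ is a generator, then the new root is $\theta(y)$, or possibly $\theta(y)+1$ when $y$ is a pin. So (1) follows from (\ref{equ:mono}), and (2) follows from (1). Statement (3) is clear for a core leaf. Otherwise, until a single leaf appears, the root is a generator at every second step, at the vertices $v,\sigma(v),\sigma^2(v),\dots$. These lie outside the core, so they are pairwise distinct.
\end{proof}

We define the \emph{dual} $t^*$ of an end, which is an end for $A^\op$. If the root is not in the core, we dualize $t$ as we did for zigzags. The dual of the core leaf $c$ is the core leaf $(\theta^{-1}c)'$. Then for $|w|\geq3$ we have
\begin{equation}\label{equ:dual}
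(t*w*u)^*=t^**w_1*u^*\quad\mbox{with }|w_1|\geq|w|-2.
\end{equation}
Indeed, a real core leaf $c$ becomes a generator of the body, whose virtual edge leads from $c'$ to $\theta^{-1}(c')$. If the core leaf $c=\theta(x)$ is virtual, then its generator becomes a leaf with port $x'$.

\begin{defn}\label{defn:perfect}
A pair $(u,t)$ of ends is \emph{perfect} if the following conditions hold:
\begin{enumerate}
\item[(P1)] $t$ is tight and $\lambda(t)=u$;
\item[(P2)] $u^*$ is tight and $\lambda(u^*)=t^*$, over $A^\op$.
\end{enumerate}
An end $t$ is \emph{perfect} if there is $r\geq1$ such that $\lambda^r(t)$ is similar to $t$ and the pairs $(\lambda^{i+1}t,\lambda^it)$ are perfect for $0\leq i<r$.
\end{defn}

Each member of a perfect pair determines the other. By Lemma \ref{lem:direction}(3), a perfect end is similar to $\lambda^i(y)$ for a single leaf $y$ and some $0\leq i<2n$. So it has at most $2n$ nodes, and there are at most $4n^2$ perfect ends up to similarity. One finds them by iterating $\lambda$ on single leaves.

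\begin{lem}\label{lem:Ext}
Let $z=t*w*u$ with $|w|\geq6$. Then $\Ext^1_A(M(z),A)=0$ if and only if the pairs $(\lambda t,t)$ and $(\lambda u,u)$ are perfect.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:indec} and \ref{lem:evolve}, either condition implies that $t$ and $u$ are tight. So we may assume that $z_1=L(z)$ is connected, with ends $\lambda t$ and $\lambda u$. The Ext group is the quotient of $\ker(d_{z_1})^*$ by ${\rm im}\,(d_z)^*$. These submodules of $P_1^*$ are generated by the relations of $L(z_1^*)$ and of $z^*$, respectively. By (\ref{equ:dual}) and Lemma \ref{lem:evolve}, $L(z_1^*)$ has a component with ends $\lambda((\lambda t)^*)$ and $\lambda((\lambda u)^*)$, and it is connected if and only if $(\lambda t)^*$ and $(\lambda u)^*$ are tight.

If both pairs are perfect, then $L(z_1^*)$ is connected and has the same placed ends as $z^*$. So the two zigzags coincide. The two submodules then have the same codimension, and thus are equal.

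Conversely, assume that the submodules are equal. Such a submodule determines the zigzags defining it. The real edge at a port of a generator is the shortest path outside $Z$ at this port which occurs in an element of the submodule. It leads to a leaf if this path itself belongs to the submodule, and otherwise it is joined to the unique edge with which it forms a binomial in the submodule. Hence $L(z_1^*)=z^*$ as zigzags on the same generators. Choose a relation of $w$ with at least two nodes of $w$ on each side. It is a generator in both bodies, with the same placement. So the placed ends agree, which gives (P2) for both pairs.
\end{proof}

\section{The syzygies of injective modules}

In this section, we prove the finiteness theorem on which the classification rests.

\begin{thm}\label{thm:inj}
Over a special biserial algebra, every injective module has finite syzygy type.
\end{thm}

The proof has two parts. Lemma \ref{lem:speed} shows that two ends on the same Green walk move at the same speed. Lemma \ref{lem:hooks} is used to show that the two ends of a growing summand of a syzygy of $DA$ would have to lie on the same Green walk.

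Consider tails whose roots have the same type and lie on the same line. We order them lexicographically by their sequences of positions, a proper initial segment being smaller. This is a form of the usual order on strings; compare \cite{BR}.

\begin{lem}\label{lem:order}
If $s\leq t$, then $Ls\leq Lt$.
\end{lem}

\begin{proof}
Write $s=(x_1,x_2,\dots)<t=(y_1,y_2,\dots)$. If their common initial segment contains a generator which is not a pin, then $Ls=Lt$. Assume that it does not. There are three cases.

Assume that $s=(y_1,\dots,y_l)$ is an initial segment of $t$. Then all edges of $s$ are real, and $Ls=(\bar y_1,\dots,\bar y_l,y_l'+1)$. The first $l$ entries of $Lt$ are the same. Its next entry is at least $\theta(y_{l+1})$, which exceeds $y_l'$ because the edge $(y_{l+1},y_l')$ is real.

Assume that the first difference $x_i<y_i$ is at a relation. If $i\geq2$ and the edge leading to $y_i$ is virtual, then the $(i-1)$-th entry is $\theta(y_{i-1})$ in $Ls$ and $\theta(y_{i-1})+1$ in $Lt$. Otherwise, the $i$-th entries remain $x_i<y_i$. In either case the earlier entries agree.

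Assume that the first difference $x_i<y_i$ is at a generator. The first $i-1$ entries of $Ls$ and $Lt$ agree, and the $i$-th entry of $Lt$ is at least $\theta(y_i)$. If $x_i$ is not a pin, then $Ls$ stops with $\theta(x_i)\leq\theta(y_i)$. If $x_i$ is a pin, then $\theta(x_i)<\theta(y_i)$ by (\ref{equ:mono}), and $Ls$ either has $i$-th entry $\theta(x_i)$ or stops with $\theta(x_i)+1$.
\end{proof}

\begin{lem}\label{lem:speed}
Let $t$ and $u$ be ends whose directions lie in the same $\gamma$-orbit. Then the distance in $\T$ between the roots of $\lambda^i(t)$ and $\lambda^i(u)$ is bounded for $i\geq0$.
\end{lem}

\begin{proof}
Let $c$ be a core leaf. By Lemma \ref{lem:direction}(1), until the next core leaf appears, the root of $\lambda^{2i+1}(c)$ is a relation in $(\theta^ic',\theta^i\gamma c]$. Let $j(c)$ be the least $i\geq0$ for which this end is a core leaf, which is then $\theta^i\gamma(c)$. Put $j(c)=\infty$ if there is no such $i$. The number $j(c)$ depends only on the port of $c$.

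\emph{Claim.} Assume that $j(c)<\infty$, and let $s$ be an end whose root is a relation in $(c',\gamma c]$. Then $\lambda^{2i}(s)$ is a core leaf for some $i\leq j(c)$.

Indeed, we have $\lambda(c)\leq s$. If no $\lambda^{2i}(s)$ with $i<j(c)$ is a core leaf, then $\lambda$ acts as $L$ on both ends for $2j(c)$ steps. By Lemma \ref{lem:order}, the root of $\lambda^{2j(c)}(s)$ is at least $\theta^{j(c)}\gamma(c)$. By Lemma \ref{lem:direction}(1), it equals this position. The claim follows.

Applying the claim to $\theta c$ and $s=\lambda^3(c)$ when $j(c)\geq1$, we obtain
\begin{equation}\label{equ:j}
j(c)\leq j(\theta c)+1.
\end{equation}

Now let the given $\gamma$-orbit consist of the oriented edges containing the positions $c_l=\gamma^l(c_0)$, $l\in\mathbb Z$. Choose $e\geq1$ such that $\theta^e$ and $\gamma^e$ fix every core port.

Suppose that $j(\theta^ac_l)=\infty$ for some $a$ and $l$. By (\ref{equ:j}) and periodicity, this holds for all $a$, and also with $l$ replaced by any element of $l+e\mathbb Z$. Then both $t$ and $u$ change their directions only finitely often, and we are done.

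Suppose that all these numbers are finite. By the claim, both ends become core leaves infinitely often. So for every large $l$, the end $t$ becomes a core leaf $\theta^{a_l}c_l$ at some time $i_l$, where
\[a_{l+1}=F_l(a_l),\qquad F_l(a)=a+j(\theta^ac_l),\qquad i_{l+1}=i_l+1+2(a_{l+1}-a_l).\]
Thus $i_l-l-2a_l$ is constant. The same holds for $u$, with a sequence $b_l$ in place of $a_l$. The function $F_l$ is weakly increasing by (\ref{equ:j}), and $F_l(a+e)=F_l(a)+e$. Hence an inequality $|a_l-b_l|\leq qe$ with $q$ an integer persists for all later $l$. It follows that the times at which the two ends cross the $l$-th edge of the walk differ by a bounded amount. Each end crosses at most one edge in each step, so their distance is bounded.
\end{proof}

The \emph{Betti numbers} of a module are the lengths of the tops of its syzygies.

\begin{lem}\label{lem:hooks}
Let $X$ be a direct summand of $\Omega^i(DA)$ for some $i\geq0$. Then the $\Gamma$-module $fX$ has bounded Betti numbers.
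\end{lem}

\begin{proof}
Let $c_-<c_+$ be consecutive core positions. The left ideal $\Gamma a_{c_-}$ is the uniserial module running through the core positions from $c_+$ to $\theta(c_-)$. Its syzygy is $\Gamma a_{c_+'}$. So all Betti numbers of the modules $\Gamma a_c$ equal one.

If $v$ is in the core, then $fAe_v$ and $fD(e_vA)$ are projective. Otherwise, each of them is a direct sum of uniserial modules, one for each port $x$ of $v$ lying on a sheet with core ports. Let $c_-<x<c_+$ be the adjacent core positions. By (\ref{equ:mono}), we have $\theta(c_-)<\theta(x)\leq\theta(c_+)$. So the summand of $fAe_v$ runs from $c_+$ to $\theta(c_-)$, and is isomorphic to $\Gamma a_{c_-}$. The summand of $fD(e_vA)$ runs through the core positions $c$ with $c<x<\theta(c)$, that is, from $\theta^{-1}(c_+)$ to $c_-$. It is isomorphic to $\Gamma a_{\theta^{-1}c_-}$.

Thus $fA$ and $fDA$ have bounded Betti numbers. This property passes to direct summands and to kernels of epimorphisms. Since $f(-)$ is exact, the result follows by induction on $i$.
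\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
The indecomposable non-projective injective modules are string modules. By Lemma \ref{lem:syz}, so are the indecomposable summands of their syzygies. Suppose that there are infinitely many of these. By K\"onig's lemma, there are pairwise distinct open zigzags $z_0,z_1,\dots$ such that $M(z_0)$ is injective and $z_{i+1}$ is a component of $L(z_i)$. The number of nodes of $z_i$ tends to infinity.

\emph{Step 1.} For large $i$, the graph $z_{i+1}$ is an interval of $z_i$ with at most one node added at each extremity. So a node of $z_i$ at distance at least $2n+2$ from both leaves can be traced back for $2n$ steps, without meeting a leaf. A relation with two edges arises only by (L2). Hence the vertex of this node has the form $\sigma^n(v)$, and it lies in the core by (\ref{equ:core}).

Therefore, for $i\geq i_0$ we have $z_i=t_i*w_i*u_i$, where $t_i$ and $u_i$ have at most $2n+2$ nodes and $|w_i|\to\infty$. After enlarging $i_0$, Lemma \ref{lem:evolve} allows us to place these zigzags so that $t_{i+1}=\lambda(t_i)$ and $u_{i+1}=\lambda(u_i)$. Let $\delta$ and $\varepsilon$ be the directions of $t_{i_0}$ and $u_{i_0}$.

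\emph{Step 2.} We show that the distance between $\gamma^l\delta$ and $\gamma^l\varepsilon$ is bounded for $l\geq0$. Consider the vectors of the string basis of $M(z_{i_0})$ which lie at core vertices and between the two roots. They span a direct summand of the $\Gamma$-module $fM(z_{i_0})$, because a root which is not a leaf is a peak or a deep outside the core. This summand is given by a zigzag $\bar z$ over $\Gamma$, whose ends are core leaves.

If a root of $z_{i_0}$ is a relation $y$, the corresponding leaf of $\bar z$ is $\lceil y\rceil$. If it is a generator $y$, then the last of our basis vectors on this side lies at $\lceil y\rceil$. The corresponding leaf is then $\gamma\lceil y\rceil$, whether or not this vector is the adjacent deep. So the directions of the ends of $\bar z$ are $\delta$ or $\gamma\delta$, and $\varepsilon$ or $\gamma\varepsilon$.

Over $\Gamma$, every end is a core leaf and $\lambda=\gamma$. By Lemmas \ref{lem:syz} and \ref{lem:hooks}, the zigzags $L^l(\bar z)$ have bounded size. The assertion now follows from Lemma \ref{lem:evolve} and (\ref{equ:dist}).

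\emph{Step 3.} If one of the walks $(\gamma^l\delta)_{l\geq0}$ and $(\gamma^l\varepsilon)_{l\geq0}$ is periodic, then both are bounded by Step 2. Then $|w_i|$ is bounded by Lemma \ref{lem:direction}(2) and (\ref{equ:dist}), which is impossible.

So neither walk repeats an oriented edge. As $\T$ is a locally finite forest, each walk goes to infinity along a unique ray, and crosses every edge of this ray outwards. By Step 2, the two rays eventually coincide. Hence the walks share an oriented edge, and $\delta$ and $\varepsilon$ lie in the same $\gamma$-orbit. By Lemma \ref{lem:speed} and (\ref{equ:dist}), $|w_i|$ is again bounded. This contradiction completes the proof.
\end{proof}

\begin{rem}
Rickard \cite{Rick} shows that a module whose cosyzygies have only finitely many indecomposable summands lies in the localizing subcategory of the unbounded derived category generated by the injective modules. Thus Theorem \ref{thm:inj}, applied to $A^\op$, also shows that the injective modules generate the unbounded derived category of any special biserial algebra.
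\end{rem}

\section{The Gorenstein-projective modules over a special biserial algebra}

In this section, we prove the classification.

By Theorem \ref{thm:inj} for $A$ and $A^\op$, the module $DA$ has a bound $h$ on both sides. It is computed by applying $L$ to the injective strings until no new component appears. Set
\[m=\max\{h,\,2n(2n+1)\}.\]
We call an open zigzag \emph{long} if it has at least $2m+4n+8$ nodes. All but finitely many open zigzags are long.

\begin{thm}\label{thm:main}
Let $A$ be a special biserial algebra. Then the following statements hold.
\begin{enumerate}
\item An $A$-module $M$ is Gorenstein-projective if and only if $\Ext^i_A(M,A)=0$ for $1\leq i\leq h$.
\item A band module is Gorenstein-projective if and only if all its peaks and deeps lie in the core.
\item For a long zigzag $z$, the string module $M(z)$ is Gorenstein-projective if and only if $z=t*w*u$ with perfect ends $t$ and $u$.
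\end{enumerate}
\end{thm}

\begin{proof}
(1) This follows from Theorem \ref{thm:inj} and Lemma \ref{lem:test}.

\smallskip
(2) Let $z$ be a closed zigzag with all nodes in the core. Then $z_1=L(z)$ is of the same kind: each edge $(x,y)$ is replaced by $(y,\theta x)$. Rule (L2) over $A^\op$ reverses this replacement. So $L(z_1^*)$ and $z^*$ have the same labelled graph and the same multiplicity. Hence ${\rm im}\,(d_z)^*\subseteq\ker(d_{z_1})^*$ have equal dimension, and $\Ext^1_A(M(z),A)=0$. By induction, $\Ext^i_A(M(z),A)=0$ for all $i\geq1$, and (1) applies.

Conversely, let the band module $M(z)$ be Gorenstein-projective. Suppose that some $L^i(z)$ is closed while $L^{i+1}(z)$ is not, and put $N=\Omega^iM(z)$. Then $\Omega N$ is a direct sum of string modules, and so is $\Omega\Tr\Omega N$. But $\Tr N$ is a nonzero direct sum of band modules. This contradicts Lemma \ref{lem:indec}. So all the $L^i(z)$ are closed, which means that all their generators are pins. By (\ref{equ:core}), all nodes of $z$ lie in the core.

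\smallskip
(3) Assume that $z=t*w*u$ with perfect ends. Then $|w|\geq2m+8$. By Lemma \ref{lem:evolve}, for $0\leq i<m$ the zigzag $L^i(z)$ is connected, has the ends $\lambda^it$ and $\lambda^iu$, and has a body with at least six nodes. Lemma \ref{lem:Ext} gives $\Ext_A^i(M(z),A)=0$ for $1\leq i\leq m$. By (1), $M(z)$ is Gorenstein-projective.

Conversely, let $M(z)$ be Gorenstein-projective. By Lemma \ref{lem:indec}, each $L^i(z)$ is connected. So every generator of $L^i(z)$ with two real edges is a pin, and each step removes at most one node at each extremity. Consider a node of $z$ at distance at least $2n+2$ from both leaves. For $2n$ steps it stays at distance at least two from the leaves, and hence it is a pin whenever it is a generator. By (\ref{equ:core}), it lies in the core.

It follows that $z=t*w*u$ with $|w|\geq2m+4$. By Lemmas \ref{lem:evolve} and \ref{lem:Ext}, the pairs $(\lambda^{i+1}t,\lambda^it)$ are perfect for $0\leq i<m$. There are $2n$ ports, so Lemma \ref{lem:direction}(3) gives $0\leq i<j\leq2n(2n+1)\leq m$ such that $\lambda^it$ and $\lambda^jt$ are similar single leaves. Each member of a perfect pair determines the other. Hence $t$ is similar to $\lambda^{j-i}t$, and $t$ is perfect. The same argument applies to $u$.
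\end{proof}

\begin{rem}
The syzygies of a long string may shrink until its two ends meet, and then Lemma \ref{lem:Ext} no longer applies. Statement (1) allows us to stop before this happens.

If $A$ is a string algebra, the core is empty. Then no band and no long string is Gorenstein-projective, and the finite list which remains is the one in \cite[Theorem 4.1]{CSZ}.
\end{rem}

By (B1)--(B3), $\Gamma/\soc\Gamma$ is a string algebra. Its bands are given by the closed zigzags with all nodes in the core. So the one-parameter families of Gorenstein-projective $A$-modules are governed by $\Gamma$.

\begin{cor}\label{cor:CM}
Let $A$ be a special biserial algebra. Then the following statements hold.
\begin{enumerate}
\item The functor $f(-)$ induces a bijection between the isoclasses of Gorenstein-projective band modules over $A$ and those of band modules over $\Gamma$. For such an $A$-module $B$ and any $A$-module $M$, we have
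\[\sHom_A(B,M)\simeq\sHom_\Gamma(fB,fM).\]
\item The algebra $A$ is CM-finite if and only if $\Gamma$ is representation-finite.
\end{enumerate}
\end{cor}

\begin{proof}
The bijection follows from Theorem \ref{thm:main}(2), since $f(-)$ preserves the presentation $d_z$. The proof of that theorem, applied to $B$ and $\Tr B$, shows that $B$ has a complete resolution $P^\bullet$ with terms in ${\rm add}\,Af$. Then $fP^\bullet$ is a complete resolution of $fB$, and $\Hom_A(P^\bullet,M)\simeq\Hom_\Gamma(fP^\bullet,fM)$. Taking cohomology proves (1).

If $\Gamma$ is representation-infinite, it has a band, and $A$ is not CM-finite by (1). If $\Gamma$ has no band, then bodies have bounded length. Indeed, two generators of a body with the same port facing a given end could be identified to form a closed zigzag. Since there are finitely many perfect ends, Theorem \ref{thm:main} shows that $A$ is CM-finite.
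\end{proof}

\section{An example: the case where every pin lies in the core}

In this section, we assume that every pin lies in the core. This holds, for instance, if all commutativity relations are between oriented cycles. We describe the perfect ends in terms similar to those used for Nakayama algebras in \cite{Ringel} and \cite[Section 6]{CSZ}.

Consider the ports on sheets with core ports. Set $\psi(y)=y'+1$ if $y$ is a core port, and $\psi(y)=\theta(y)$ otherwise. A core port $y$ is \emph{black} if $p(\theta^{-1}(y')+1,y'+1)\neq0$. Any other port $y$ is \emph{black} if $p(y+1,\theta y)\neq0$ and no arrow starts or ends at $y'$. A port is \emph{$\psi$-cyclically black} if it lies on a cycle of $\psi$ consisting of black ports.

\begin{prop}\label{prop:black}
The perfect ends are the single leaves $y$ at $\psi$-cyclically black ports, together with the ends $\lambda(y)$ for those $y$ among them which are outside the core. Each of the latter is a generator $y$ with a virtual edge.
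\end{prop}

\begin{proof}
A core leaf $y$ becomes the leaf $\psi(y)$ in one step. Any other single leaf $y$ becomes the leaf $\psi(y)$ in two steps, through $\lambda(y)=(y,y'+1)$. It suffices to show that these steps form perfect pairs if and only if $y$ is black.

Let $y$ be outside the core. Then $\lambda(y)$ is tight if and only if $\alpha_{y'}=0$. In that case $\lambda(y)^*$ is the single leaf $y$, and (P2) holds for $(\lambda y,y)$ if and only if $\alpha_{y'-1}=0$.

It remains to check (P2) for the step which produces the leaf $y_1=\psi(y)$. The dual of this leaf is tight. Over $A^\op$, the map $\lambda$ sends it to the leaf at the largest position $x$ with $p(x,y_1)=0$; if $y_1$ is in the core, this position is $\theta^{-1}(y_1)-1$. Condition (P2) requires that $x=x_0$, where $x_0=\theta^{-1}(y')$ if $y$ is in the core, and $x_0=y$ otherwise. In both cases $p(x_0,y_1)=0$. So the requirement is $p(x_0+1,y_1)\neq0$.
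\end{proof}

\begin{exm}
Let $Q$ be the quiver
\[\xymatrix{1\ar@(ul,dl)[]_{\beta}\ar@/^/[r]^-{\alpha}&2\ar@/^/[l]^-{\bar\alpha}\ar[r]^-{\xi}&3}\]
and let $A$ be given by the relations $\beta\bar\alpha$, $\alpha\beta$, $\xi\alpha$ and $(\bar\alpha\alpha)^2-\beta^2$. Set $A_1=A/(e_3)$ and $A_2=A_1/((\alpha\bar\alpha)^2)$. The three algebras have the core $\{1\}$ and the same corner algebra
\[\Gamma=k[X,Y]/(XY,X^2-Y^2).\]
By Corollary \ref{cor:CM}, they have the same family of Gorenstein-projective bands. Their Gorenstein-projective strings are quite different. Let $a$, $b$ and $c$ be the ports where $\alpha$, $\beta$ and $\bar\alpha$ start.

For $A_1$, the map $\psi$ is the cycle $a\mapsto b\mapsto c\mapsto a$, and all three ports are black. This agrees with the fact that $A_1$ is selfinjective.

For $A_2$, we have $a\mapsto b\mapsto c\mapsto c$, and $c$ is the only $\psi$-cyclically black port. So a long zigzag is Gorenstein-projective if and only if it has the form $t*w*u$ with $t,u$ similar to $c$ or $\lambda(c)$. These ends never change their directions. We obtain infinitely many periodic Gorenstein-projective string modules.

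For $A$, the map $\psi$ is the same as for $A_1$, but $c$ is not black because of $\xi$. So there is no perfect end. In fact, no non-projective string module is Gorenstein-projective. To see this, suppose that $M(z)$ is such a module. A real relation at the vertex $3$ in some $L^i(z)$ would give a projective summand of the next syzygy. A real relation at $2$ is a leaf, and by (L4) it would create a real relation at $3$. Hence for $i\geq1$ all nodes of $L^i(z)$ lie at $1$. By Lemma \ref{lem:evolve}, the leaves then follow $\psi$ and reach $c$, which is absurd.

Thus the stable category of Gorenstein-projective $A$-modules is equivalent to the category of direct sums of band modules in the stable module category of $\Gamma$. Put $B_\mu=\Gamma/(X-\mu Y)$ for $\mu\in k\setminus\{0\}$. Each band module over $\Gamma$ is filtered by copies of one $B_\mu$. The complete resolution of $B_\mu$ has the alternating differentials $X-\mu Y$ and $X+\mu^{-1}Y$. So $\sHom_\Gamma(B_\mu,B_\nu)=0$ unless $\nu\in\{\mu,-\mu^{-1}\}$.

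It follows that no finite set generates the Gorenstein-projective $A$-modules under extensions and summands. A contravariantly finite resolving subcategory is generated in this way by the approximations of the simple modules \cite[Proposition 3.8]{AR}. Hence the Gorenstein-projective $A$-modules do not form a contravariantly finite subcategory. Over a virtually Gorenstein algebra they do \cite{Bel}. So the special biserial algebra $A$ is not virtually Gorenstein. The first example of an algebra which is not virtually Gorenstein was given in \cite{BK}.
\end{exm}

\end{document}
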